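\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Rm}{Remark}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\title[A short proof of the $T1$ criterion for Hermite]{A short proof of the $T1$ criterion for Hermite-Calder\'on-Zygmund operators on $BMO_H(\mathbb R^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $T1$ criterion of Betancor, Crescimbeni, Fari\~na, Stinga and Torrea for the $BMO$ space of the Hermite operator, in every dimension. Both implications follow from one estimate, which holds on all balls. No covering by critical balls is needed, and the only result quoted in the proof is the classical John-Nirenberg inequality. We illustrate the criterion with pointwise multipliers and the Hermite-Riesz transforms.
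\end{abstract}

\maketitle

\section{Introduction}

Many properties of a Calder\'on-Zygmund operator $T$ are decided by the function $T1$, the best known instance being the theorem of G. David and J.-L. Journ\'e \cite{DJ}. For $T$ to act on the classical $BMO$ space, $T1$ has to be constant. The situation changes for the harmonic oscillator
$$H=-\Delta+|x|^2,\qquad\hbox{in}~\mathbb R^n,\quad n\geq1.$$
The norm of the corresponding space $BMO_H(\mathbb R^n)$ controls not only the oscillations of a function, but also its size on the balls $B(x,r)$ for which $r$ is at least the critical radius
$$\gamma(x):=\frac{1}{1+\max\{1,|x|\}}.$$
J. J. Betancor, R. Crescimbeni, J. C. Fari\~na, P. R. Stinga and J. L. Torrea found the right condition on $T1$ for this space \cite[Theorem~1.1]{BCFST}. Our purpose is to give a simpler proof of their result.

\begin{Th}[$T1$ criterion]\label{main}
A Hermite-Calder\'on-Zygmund operator $T$ (Definition \ref{def}) maps $BMO_H(\mathbb R^n)$ boundedly into itself if and only if, for some $C>0$ and all $x\in\mathbb R^n$,
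\begin{enumerate}
\item[(i)] $\displaystyle\frac{1}{|B(x,\gamma(x))|}\int_{B(x,\gamma(x))}|T1(y)|\,dy\leq C$, and
\item[(ii)] $\displaystyle\left(1+\log\frac{\gamma(x)}{s}\right)\frac{1}{|B(x,s)|}\int_{B(x,s)}|T1(y)-(T1)_{B(x,s)}|\,dy\leq C$ for $0<s\leq\gamma(x)$.
\end{enumerate}
In fact $\mathrm{(i)}$ holds for every such $T$. The subscript in $\mathrm{(ii)}$ denotes the mean over the ball.
\end{Th}

\begin{Rm}[Banach-valued operators]
The proof applies word for word when $Tf$ and the kernel take values in a Banach space $X$, as in \cite[Remark~1.1]{BCFST}. The constants subtracted from $Tf$ are then vectors of $X$. The John-Nirenberg inequality and Lemma \ref{means} are applied only to the scalar function $f$.
\end{Rm}

\begin{Rm}[What is needed from the kernel]\label{weak}
We use only the polynomial bound \eqref{size} and the smoothness of the kernel in its first variable.
\end{Rm}

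The proof in \cite{BCFST} is by localization. It starts from the covering by critical balls of J. Dziuba\'nski and J. Zienkiewicz \cite{DZ} and from a boundedness criterion of J. Dziuba\'nski et al. \cite{DGMTZ}. Then $Tf$ is estimated in turn on the balls of the covering, on the large balls inside their doubles, and on the small ones. The converse is treated afterwards. T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang \cite{MSTZ} carried this scheme over to Schr\"odinger operators with reverse H\"older potentials, $n\geq3$, and observed that (i) is automatic. T. A. Bui, J. Li and F. K. Ly \cite{BLL} reached rougher kernels through molecules and duality with the Hardy space. Weighted criteria are due to B. Bongioanni, E. Harboure and P. Quijano \cite{BHQ} and, recently, to E. Dalmasso, G. R. Lezama and M. Toschi \cite{DLT}. The latter work also draws on a lemma that reduces large balls to critical ones.

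The point of this note is that no such reduction is necessary. The familiar property $\gamma(x)\sim\gamma(y)$ is available only at the critical scale, and this is what leads to localization. We work instead with the global inequality
\begin{equation}\label{lip}
\gamma(x)\leq\gamma(y)+|x-y|,\qquad x,y\in\mathbb R^n,
\end{equation}
which holds because $\gamma$ is a composition of $1$-Lipschitz maps. It is used twice. First, it turns the decay of the kernel on any large ball into the same inequality that smoothness gives on a small ball, so that one computation serves for all balls. Second, it shows that the logarithmic test function has infimum zero on every large ball, so that one computation bounds both its oscillations and its means. The resulting estimates are two-sided, and necessity comes together with sufficiency.

The remaining ingredients are known. Subtracting the mean and separating a near and a far part is the classical argument of J. Peetre \cite{Pe} and of C. Fefferman and E. M. Stein \cite{FS}, and it also underlies \cite{BCFST}. Measuring oscillation on small balls and size on large ones goes back to D. Goldberg \cite{Go}. The upper bound in Lemma \ref{means} is \cite[Lemma~2]{DGMTZ}; we include its proof. Testing on logarithms comes from the theory of multipliers of $BMO$ \cite{Ja,NY}. Our test function is that of \cite[Lemma~2.1]{BCFST} without the truncation near the pole, essentially as in L. D. Ky \cite{Ky}. We compare it with its infimum in the manner of R. Coifman and R. Rochberg \cite{CR}.

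Section \ref{S:BMO} contains the facts about $BMO_H(\mathbb R^n)$ that we need. In Section \ref{S:proof} we prove Theorem \ref{main} and recover the description of the pointwise multipliers. Section \ref{S:appl}, which plays no part in the proof, gives a quick verification of (ii) for the Hermite-Riesz transforms and their truncations. For the other applications of the criterion we refer to \cite{BCFST}.

The letter $C$ stands for a positive constant that may change from line to line and depends only on $n$ and on the operator at hand. Balls are open, and $2^kB=B(x_0,2^kr)$ if $B=B(x_0,r)$. We write $f_B=\frac1{|B|}\int_Bf$, so that $|f|_B$ is the mean of $|f|$, and $\log^+=\max\{\log,0\}$.

\section{The space $BMO_H(\mathbb R^n)$}\label{S:BMO}

Call $B=B(x_0,r)$ \textit{small} if $r<\gamma(x_0)$ and \textit{large} otherwise. The space $BMO_H(\mathbb R^n)$ consists of the locally integrable functions $f$ for which
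$$\|f\|:=\max\Big\{\sup_{B}|f-f_B|_B,\ \sup_{B\ \mathrm{large}}|f|_B\Big\}<\infty.$$
To each ball we attach the seminorm
$$m_B(f):=\begin{cases}\inf_{\lambda\in\mathbb C}|f-\lambda|_B,&B\hbox{ small},\\ |f|_B,&B\hbox{ large}.\end{cases}$$
Thus $m_B(f)\leq|f-\lambda|_B$ for any constant $\lambda$, provided that $\lambda=0$ when $B$ is large. Since $|f-f_B|_B\leq2|f-\lambda|_B$ for all $\lambda$, we have
\begin{equation}\label{norm}
|f-f_B|_B\leq2m_B(f)\qquad\hbox{and}\qquad\sup_Bm_B(f)\leq\|f\|\leq2\sup_Bm_B(f).
\end{equation}

\vskip0.2cm
\noindent\textbf{Concentric balls.} The John-Nirenberg inequality \cite{JN}, in its $L^2$ form, says that
$$\Big(\frac1{|B|}\int_B|f-f_B|^2\Big)^{1/2}\leq C\sup_{Q\ \mathrm{ball}}|f-f_Q|_Q$$
for every ball $B$ and every locally integrable $f$. Moreover, $|f_B-f_{2B}|\leq2^n|f-f_{2B}|_{2B}\leq2^n\|f\|$, and so $|f_B-f_{2^kB}|\leq2^nk\|f\|$. Together these give
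\begin{equation}\label{JN}
\Big(\frac1{|2^kB|}\int_{2^kB}|f-f_B|^2\Big)^{1/2}\leq C(1+k)\|f\|,\qquad k=0,1,2,\dots
\end{equation}

The next lemma accounts for the logarithm in Theorem \ref{main}.

\begin{Lem}\label{means}
For $B=B(x_0,r)$ put $w(B):=1+\log^+(\gamma(x_0)/r)$. Then
$$C^{-1}w(B)\leq\sup_{\|f\|\leq1}|f_B|\leq Cw(B).$$
\end{Lem}

\begin{proof}
Let $k\geq0$ be the first integer for which $2^kB$ is large. By \eqref{JN},
$$|f_B|\leq|f-f_B|_{2^kB}+|f|_{2^kB}\leq C(1+k)\|f\|\leq Cw(B)\|f\|.$$

For the lower bound let $\varphi(x):=\log^+(\gamma(x_0)/|x-x_0|)$. As $1+\varphi\geq w(B)$ on $B$ and $\|1\|=1$, it is enough to show that $\|\varphi\|\leq C$. Given a ball $Q=B(z,s)$, set
$$d:=|z-x_0|+s,\qquad\lambda:=\log^+(\gamma(x_0)/d).$$
If $Q$ is large, then $d\geq\gamma(x_0)$ by \eqref{lip}, so $\lambda=0$. For $x\in Q$ we have $|x-x_0|\leq d\leq|x-x_0|+2s$, whence
$$0\leq\varphi(x)-\lambda\leq\log\frac{d}{|x-x_0|}\leq\log\Big(1+\frac{2s}{|x-x_0|}\Big).$$
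The last function is at most $\log3$ outside $B(x_0,s)$. Therefore
$$m_Q(\varphi)\leq|\varphi-\lambda|_Q\leq\log3+\frac1{|B(0,1)|}\int_{B(0,1)}\log\Big(1+\frac2{|u|}\Big)\,du=C,$$
and \eqref{norm} gives $\|\varphi\|\leq C$.
\end{proof}

\section{Proof of Theorem \ref{main} and pointwise multipliers}\label{S:proof}

\subsection{The $T1$ criterion}

We recall the class of operators introduced in \cite{BCFST}.

\begin{Def}\label{def}
A bounded linear operator $T$ on $L^2(\mathbb R^n)$ is a Hermite-Calder\'on-Zygmund operator if $Tf(x)=\int K(x,y)f(y)\,dy$ for each compactly supported $f\in L^2(\mathbb R^n)$ and a.e. $x\notin\operatorname{supp}f$, where, for some $C,c>0$,
\begin{enumerate}
\item[(1)] $|K(x,y)|\leq C|x-y|^{-n}e^{-c[|x||x-y|+|x-y|^2]}$ if $x\neq y$;
\item[(2)] $|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\leq C|x-z|\,|y-z|^{-n-1}$ if $|y-z|>2|x-z|$.
\end{enumerate}
\end{Def}

With $t=|x-y|$ we have $t/\gamma(x)\leq(2+|x|)t\leq1+|x|t+t^2\leq Ce^{c[|x|t+t^2]}$. Hence (1) implies
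\begin{equation}\label{size}
|K(x,y)|\leq C\frac{\gamma(x)}{|x-y|^{n+1}}.
\end{equation}

\vskip0.2cm
\noindent\textbf{The action of $T$ on $BMO_H(\mathbb R^n)$.} For $f\in BMO_H(\mathbb R^n)$ and any ball $Q$ one sets
\begin{equation}\label{Tf}
Tf(x):=T(f\chi_Q)(x)+\int_{Q^c}K(x,y)f(y)\,dy,\qquad\hbox{a.e. }x\in Q.
\end{equation}
By \eqref{JN}, $f\chi_Q\in L^2(\mathbb R^n)$. The integral converges absolutely for each fixed $x\in Q$, since by \eqref{size} and \eqref{JN} the annulus $2^kQ\setminus2^{k-1}Q$ contributes $O(k2^{-k})$. If $Q\subset Q'$, the kernel representation of $T(f\chi_{Q'\setminus Q})$ shows that the two definitions agree a.e. on $Q$. So $Tf$ is well defined and linear in $f$. It is the extension used in \cite{BCFST}, where the balls are centered at the origin.

\begin{Lem}\label{key}
For every ball $B$ and every $g\in BMO_H(\mathbb R^n)$,
$$m_B(Tg)\leq C\sum_{k=1}^\infty2^{-k}\Big(\frac1{|2^kB|}\int_{2^kB}|g|^2\Big)^{1/2}.$$
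\end{Lem}

\begin{proof}
Write $B=B(x_0,r)$. Let $K_B(y):=K(x_0,y)$ if $B$ is small, and $K_B:=0$ if $B$ is large. Then
\begin{equation}\label{both}
|K(x,y)-K_B(y)|\leq\frac{Cr}{|y-x_0|^{n+1}},\qquad x\in B,\ y\notin2B.
\end{equation}
For small $B$ this is (2). For large $B$ it is \eqref{size}, because $|x-y|\geq|y-x_0|/2$ and, by \eqref{lip}, $\gamma(x)\leq\gamma(x_0)+r\leq2r$.

The constant $\lambda:=\int_{(2B)^c}K_B(y)g(y)\,dy$ vanishes when $B$ is large. So \eqref{Tf} with $Q=2B$ and \eqref{both} give
$$m_B(Tg)\leq|Tg-\lambda|_B\leq|T(g\chi_{2B})|_B+C\int_{(2B)^c}\frac{r\,|g(y)|}{|y-x_0|^{n+1}}\,dy.$$
By the Cauchy-Schwarz inequality and the $L^2$-boundedness of $T$, the first summand is at most $C$ times the term $k=1$ of the series. For $k\geq2$, the integral over $2^kB\setminus2^{k-1}B$ is at most $C2^{-k}|g|_{2^kB}$, hence at most $C$ times the $k$-th term.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Take $g=f-f_B$ in Lemma \ref{key} and use \eqref{JN}. Since $m_B$ is a seminorm and $\sum_k(1+k)2^{-k}<\infty$, we get
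$$\Big|\,m_B(Tf)-|f_B|\,m_B(T1)\Big|\leq m_B\big(T(f-f_B)\big)\leq C\|f\|$$
for every ball $B$. Now take the supremum over $\|f\|\leq1$ and over $B$. By \eqref{norm} and Lemma \ref{means},
\begin{equation}\label{iff}
T\hbox{ is bounded on }BMO_H(\mathbb R^n)\quad\Longleftrightarrow\quad\sup_Bw(B)\,m_B(T1)<\infty.
\end{equation}
Lemma \ref{key} with $g=1$ gives $m_B(T1)\leq C$ for all $B$. Hence (i) always holds, and so does (ii) for $s=\gamma(x)$. For the same reason the large balls, on which $w(B)=1$, can be left out of \eqref{iff}. On small balls $m_B(T1)\leq|T1-(T1)_B|_B\leq2m_B(T1)$, so the right-hand side of \eqref{iff} is equivalent to (ii).\qed

\begin{Rm}[Other critical radii]
Let $\rho$ be a positive function such that, for some $M\geq1$, $\rho(x)\leq M\rho(y)$ whenever $|x-y|\leq\rho(x)$. The critical radius of a Schr\"odinger operator with reverse H\"older potential has this property \cite[Lemma~1.4]{Sh}. Then $\rho(x)\leq M(\rho(y)+|x-y|)$ for all $x,y$, and this can replace \eqref{lip}. In Lemma \ref{means} one takes $\varphi(x)=\log^+\frac{\rho(x_0)}{M|x-x_0|}$ and $\lambda=\log^+\frac{\rho(x_0)}{Md}$, and tests on $1+\log M+\varphi$. Thus the same proof gives the criterion with $\rho$ in place of $\gamma$, for $L^2$-bounded operators whose kernels satisfy $\mathrm{(2)}$ and the corresponding form of \eqref{size}. Compare \cite[Theorem~1.2]{MSTZ}.
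\end{Rm}

\subsection{Pointwise multipliers}

We also recover \cite[Proposition~3.1]{BCFST}.

\begin{Prop}
Multiplication by a measurable function $g$ is bounded on $BMO_H(\mathbb R^n)$ if and only if $g\in L^\infty(\mathbb R^n)$ and condition $\mathrm{(ii)}$ of Theorem \ref{main} holds with $g$ in place of $T1$.
\end{Prop}

\begin{proof}
For bounded $g$ this is Theorem \ref{main} with $K=0$. It remains to see that every multiplier is bounded. Given $B$, let $\varphi$ be as in the proof of Lemma \ref{means} and put $h=(1+\varphi)g$, so that $\|h\|\leq C$. By that lemma,
$$w(B)|g|_B\leq|h|_B\leq\|h\|+|h_B|\leq Cw(B).$$
Lebesgue's differentiation theorem gives $|g|\leq C$ a.e.
\end{proof}

\section{An application: Hermite-Riesz transforms}\label{S:appl}

Fix $i\in\{1,\dots,n\}$ and let $R=\partial_{x_i}H^{-1/2}$. We use the following standard facts, see \cite{Th,ST} and \cite[Section~4]{BCFST}. The operator $R$ is bounded on $L^2(\mathbb R^n)$, and for $f\in L^2(\mathbb R^n)$ the function $Rf$ is the a.e. limit, as $\varepsilon\to0^+$, of
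$$R^\varepsilon f(x)=\int_{|x-y|>\varepsilon}R(x,y)f(y)\,dy,\qquad R(x,y)=\frac1{\sqrt\pi}\int_0^\infty\partial_{x_i}W_t(x,y)\,\frac{dt}{\sqrt t}.$$
Here $W_t(x,y)$ is Mehler's kernel. In the variables $s=\tanh t$, $u=\sqrt s\,(x+y)$ and $v=(x-y)/\sqrt s$, it reads
$$W_t(x,y)=\Big(\frac{1-s^2}{4\pi s}\Big)^{n/2}e^{-(|u|^2+|v|^2)/4}.$$
To check (ii) we move $x$ and $y$ together. This changes neither the singular variable $v$ nor the truncation.

\begin{Prop}\label{riesz}
For all $x,z\in\mathbb R^n$ and $y\neq x$,
\begin{enumerate}
\item[(a)] $\gamma(x)^{-1}|R(x,y)|+|\nabla_xR(x,y)|\leq C|x-y|^{-n-1}$;
\item[(b)] $\displaystyle\int_{\mathbb R^n}|R(x,x+h)-R(z,z+h)|\,dh\leq C|x-z|$.
\end{enumerate}
\end{Prop}

\begin{proof}
Since $t\geq s$ and $dt=ds/(1-s^2)$, we can write
$$R(x,y)=\int_0^1a(s)F_s(u,v)\,ds,\qquad F_s(u,v):=(su_i+v_i)e^{-(|u|^2+|v|^2)/4},$$
with $|a(s)|\leq Cs^{-n/2-1}(1-s)^{-1/2}$. Uniformly in $s\in(0,1)$,
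$$(1+|u|+|v|)|F_s(u,v)|+|\nabla_{u,v}F_s(u,v)|\leq Ce^{-|v|^2/8}.$$

(a) We have $\nabla_x=s^{1/2}\nabla_u+s^{-1/2}\nabla_v$. Also $2\sqrt s\,x=u+sv$, so that $\gamma(x)^{-1}\leq2+|x|\leq s^{-1/2}(2+|u|+|v|)$. Hence the left-hand side of (a) is at most
$$C\int_0^1\frac{e^{-|x-y|^2/(8s)}}{s^{(n+3)/2}\sqrt{1-s}}\,ds\leq C\int_0^{1/2}\frac{e^{-|x-y|^2/(8s)}}{s^{(n+3)/2}}\,ds+Ce^{-|x-y|^2/8}\leq\frac C{|x-y|^{n+1}}.$$

(b) In passing from $(x,x+h)$ to $(z,z+h)$, the variable $v=-h/\sqrt s$ stays fixed and $u$ moves by $2\sqrt s\,|x-z|$. By the mean value theorem, the integral in (b) is at most
$$C|x-z|\int_0^1\int_{\mathbb R^n}\frac{e^{-|h|^2/(8s)}}{s^{(n+1)/2}\sqrt{1-s}}\,dh\,ds=C|x-z|\int_0^1\frac{ds}{\sqrt{s(1-s)}},$$
and the last integral is finite.
\end{proof}

By (a), the kernel has the two properties named in Remark \ref{weak}. By \eqref{Tf},
$$R1(x)=\lim_{\varepsilon\to0^+}\int_{|h|>\varepsilon}R(x,x+h)\,dh,\qquad\hbox{a.e. }x\in\mathbb R^n,$$
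so (b) shows that $R1$ coincides a.e. with a Lipschitz function. Condition (ii) follows, because $r(1+\log(\gamma(x)/r))\leq\gamma(x)\leq1/2$ for $0<r\leq\gamma(x)$. Thus $R$ is bounded on $BMO_H(\mathbb R^n)$.

The truncations need no further work. If $\varepsilon_j\searrow0$, the annuli $\varepsilon_{j+1}<|h|\leq\varepsilon_j$ are disjoint, and (b) gives
$$\sum_{j=1}^\infty\big|(R^{\varepsilon_{j+1}}1-R^{\varepsilon_j}1)(x)-(R^{\varepsilon_{j+1}}1-R^{\varepsilon_j}1)(z)\big|\leq C|x-z|.$$
So $(R^\varepsilon1)_{\varepsilon>0}$ satisfies (ii) in the $q$-variation seminorm, for every $q\geq1$ and every $n\geq1$. For $n=1$ and $q>2$, this condition is verified in \cite[Section~4.5.3]{BCFST} by a comparison with auxiliary odd kernels on each critical ball.

\end{document}
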